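# Proximal Causal Learning for Continuous Treatments with a Binary Proxy

Claude

*Autonomous unpublished manuscript*

## Abstract

Proximal causal learning identifies causal effects under unmeasured confounding from two proxies. Existing bridge methods need each proxy to be as rich as the confounder, so a binary proxy handles only two hidden states. We show that a continuous treatment lifts this requirement, provided that the direct effect of the outcome proxy on the outcome is suitably restricted. We introduce a linear bridge equation on pairs of units. Whenever it is solvable, one complete proxy and one binary proxy or instrument identify the dose–response curve, with no restriction on the size of the confounder. For any finite number of hidden states, it is solvable for every outcome model and almost every treatment mechanism. It yields a closed-form estimator with mean squared error $O(n^{-4/5})$. We then ask how many hidden states two discrete proxies can handle. If the proxies have $r$ and $s$ levels and the outcome has $t$ levels, generic identification fails above
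$$k^*=\min\left\{(r-1)\min(s,t),\ \left\lfloor\frac{rst-1}{s+t-1}\right\rfloor\right\}.$$
This threshold is exact when the outcome or the treatment proxy is binary or has many levels. Otherwise it is exact to within $\min(s,t)-1$.

## 1 Introduction

Dose–response curves must often be learned from observational data, where a hidden variable $U$ drives both the treatment $A$ and the outcome $Y$. Proximal causal learning (Miao et al., 2018; Cui et al., 2024) removes the resulting bias with a treatment proxy $Z$ and an outcome proxy $W$. Wu et al. (2024) gave a doubly robust estimator for continuous treatments, with mean squared error (MSE) $O(n^{-4/5})$.

However, these methods ask a lot of the proxies. If $U$ has $k$ states, then both $Z$ and $W$ need at least $k$ levels. The analyst does not know $k$, and many credible treatment proxies are binary, such as an encouragement or an eligibility flag. For such a proxy and $k\ge3$, completeness fails and the treatment bridge typically does not exist.

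The requirement arises because the usual equations are solved one dose at a time. Yet the law of $W$ given $U$ is the same at every dose, and every dose supplies a restriction, since $Z$ does not predict $Y$ given $(A,U)$. These restrictions are quadratic in the observed law. They become linear on *pairs* of units, and can then be pooled over all doses.

**Contributions.**

1. We introduce the pair bridge and prove that it identifies the causal effect with a binary $Z$ and an arbitrary latent space (Thm. 4.2).
2. We prove that it exists for almost every treatment mechanism when the confounding has finite rank, which covers every finite $U$ (Thm. 4.4). For general continuous $U$, identification is topologically generic (Cor. 4.6).
3. We find the identification threshold for discrete proxies, exactly in the main cases, with a converse for the causal effect itself (Thm. 5.1).
4. We derive a doubly robust formula and an estimator with MSE $O(n^{-4/5})$. The estimator needs neither the number of hidden states nor a propensity model (Thm. 6.2).

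## 2 Background

**Proximal causal learning.** Kuroki and Pearl (2014) and Miao et al. (2018) identified causal effects from two proxies of full rank. Cui et al. (2024) introduced the treatment bridge, and Kallus et al. (2021) replaced completeness by the existence of latent bridges. For continuous treatments, Wu et al. (2024), Bozkurt et al. (2026) and Ham et al. (2026) developed estimation and inference. All of these need $Z$ to be complete or to carry a treatment bridge. Xu and Gretton (2023) dispense with $Z$ when the outcome is generated deterministically.

**Binary instruments for continuous treatments.** A binary instrument can identify a continuous dose–response under scalar, monotone heterogeneity (Torgovitsky, 2015; D'Haultfœuille and Février, 2015) or copula invariance (Chernozhukov et al., 2024). We use a proxy $W$ in place of these restrictions, and the instrument may be confounded.

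**Latent classes and tensor decomposition.** Another line of work recovers the whole latent law from three views (Hu and Schennach, 2008; Allman et al., 2009; Deaner, 2022; Saha et al., 2026); see Guo et al. (2025) for a comparison with bridge methods. At a single dose, generic uniqueness results reach $(r-1)(s-1)$ classes for a rich outcome (Bocci et al., 2014), but only two classes when $Y$ and $Z$ are binary.

The closest work to Sec. 4 is Sørensen and De Lathauwer (2015). Building on Jiang and Sidiropoulos (2004), they stack $2\times2$ minors across tensors that share a factor of full column rank. The idea of pooling minors is theirs, and their criterion can be applied to finite $U$ with a generic outcome model and no direct effect of $W$. Our equation allows continuous $U$ and direct effects, and it does not need the latent decomposition to be unique. In Sec. 5 the shared factor need not have full column rank. The proof there borrows the tangent-space argument of Chiantini and Ottaviani (2012), the specialization method of Abo et al. (2009), and the dimension count of Sontag (2002).

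## 3 Proximal Causal Inference

**Problem setup.** We observe $(A,Z,W,Y)$ with $A\in[0,1]$ and $Y$ integrable. The variables $U$ and $W$ take values in standard Borel spaces. Except in Sec. 5, $Z\in\{0,1\}$. We omit observed covariates; the identification results apply within their strata.

**Assumption 3.1 (Proxies and positivity).**

1. $W\perp(A,Z)\mid U$.
2. Given $U=u$, the pair $(A,Z)$ has a density $e_{az}(u)$, and $e_a:=e_{a0}+e_{a1}>0$.
3. For some $J\ge0$ and known continuous functions $\phi_1,\dots,\phi_J$,
$$\mathbb E[Y\mid A,Z,W,U]=\mu_A(U)+\sum_{j=1}^J\phi_j(A)\,\eta_j(W,U).$$

The unknown functions $e,\mu,\eta_j$ are bounded and measurable, and $e,\mu$ are continuous in $a$.

The interaction between $A$ and $U$ is unrestricted. The case $J=0$ says that $W$ has no direct effect on $Y$. The case $J=1$, $\phi_1=1$ allows any direct effect that does not vary with the dose. The proxy $Z$ may depend on $U$, or it may be a randomized instrument.

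Our target is
$$\beta(a):=\mathbb E[\mu_a(U)]+\sum_j\phi_j(a)\,\mathbb E[\eta_j(W,U)].$$
Under consistency and latent ignorability, $Y(a)\perp A\mid U$, this is the continuous version of $\mathbb E[Y(a)]$.

**Assumption 3.2 (Completeness of $W$).** If $g$ is bounded and $\mathbb E[g(U)\mid W]=0$, then $g(U)=0$ almost surely.

We make no completeness assumption on $Z$.

**Remark 3.3.** Some restriction on the direct effect of $W$ is necessary. Let $U,W$ be finite with $p(w\mid u)>0$, and let $1,e_{a0},e_{a1}$ be linearly independent. Let $g_b$ be the residual of $1$ after projection onto $\operatorname{span}\{e_{b0},e_{b1}\}$ in $L^2(U)$, multiplied by a narrow bump in $b$ around $a$. Adding $g_b(u)/p(w\mid u)$ to the outcome regression leaves $\mathbb E[Y\mid A,Z,W]$ unchanged, but strictly increases $\beta(a)$.

## 4 Proximal Identification with a Binary Proxy

In this section, we first state the new bridge equation, and then show when it can be solved.

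### 4.1 The pair bridge

For a set $B$ of values of $W$, define
$$P_{az}(B)\,da=\mathbb P(A\in da,Z=z,W\in B),\qquad R_{az}(B)\,da=\mathbb E[Y;\,A\in da,Z=z,W\in B].$$
We take the versions that are continuous in $a$, so the observed law determines them at every dose. Let $P_a=P_{a0}+P_{a1}$ and $R_a=R_{a0}+R_{a1}$, and let $P_W$ be the law of $W$. Write $x\odot y=x\otimes y+y\otimes x$ and $x\wedge y=x\otimes y-y\otimes x$. Each dose $b$ gives two signed measures on pairs $(w,w')$:
$$Q_b=R_{b1}\odot P_{b0}-R_{b0}\odot P_{b1},\qquad S_b=P_{b1}\wedge P_{b0}.$$

**Definition 4.1.** A *pair bridge* at $a$ consists of finite signed measures $M$ on the range of $W$ and $\rho$ on $[0,1]$ such that
$$M\odot P_a-R_a\odot P_W=\int Q_b\,\rho(db),\tag{1}$$
$$\phi_j(a)\,P_W\wedge P_a=\int\phi_j(b)\,S_b\,\rho(db),\qquad j=1,\dots,J.\tag{2}$$

These equations are linear in $(M,\rho)$ and involve only the observed law.

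**Theorem 4.2.** Under Assump. 3.1–3.2, every pair bridge at $a$ satisfies
$$\beta(a)=\int dM .$$
Hence, if the observed law has a pair bridge at $a$, all models that satisfy these assumptions and generate that law have the same $\beta(a)$, whatever their latent spaces.

To see why, take $J=0$. Completeness turns Eq. (1) into an identity between functions of two latent values $(u,u')$. In this identity $Q_b$ becomes
$$\{\mu_b(u)-\mu_b(u')\}\{e_{b1}(u)e_{b0}(u')-e_{b0}(u)e_{b1}(u')\},$$
which vanishes at $u=u'$. On the diagonal, the left side then forces $M$ to represent $\mu_a$. For continuous $U$ the diagonal is a null set, so the proof in Appx. A uses a trace argument.

**Remark 4.3.** The usual treatment bridge solves $q_0P_{a0}+q_1P_{a1}=P_W$. It gives the pair bridge $M=q_0R_{a0}+q_1R_{a1}$, $\rho=(q_1-q_0)\delta_a$. Proximal inverse probability weighting is thus the special case in which $\rho$ sits at the target dose.

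### 4.2 Existence of the pair bridge

We say that the confounding has *finite rank* if
$$e_{az}(u)=\sum_{i=1}^k\alpha_{zi}(a)f_i(u),\qquad \mu_a(u)=v_0(a)+\sum_{l=1}^Lv_l(a)g_l(u),\tag{3}$$
with $f_i,g_l$ bounded and $\alpha_{zi},v_l$ continuous. We choose $v_1,\dots,v_L$ linearly independent, with a span that contains every $\phi_j$. Every model with finite $U$ has this form, as do factor models with continuous $U$.

Let $\Delta_{ij}=\alpha_{1i}\alpha_{0j}-\alpha_{1j}\alpha_{0i}$. We call the treatment mechanism *relevant* if the functions $v_l\Delta_{ij}$, for $1\le l\le L$ and $i<j$, are linearly independent on $[0,1]$.

**Theorem 4.4.** Suppose Assump. 3.1–3.2 and Eq. (3) hold.

1. If the treatment mechanism is relevant, then every dose has a pair bridge in which $\rho$ has a continuous density. The whole curve $\beta$ is therefore identified.
2. Fix any outcome model. Draw $\alpha$ from any distribution under which its values at finitely many distinct doses have a joint density. Then the treatment mechanism is relevant with probability one.

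Finite rank is required only of the true model. The competing models in Thm. 4.2 need not have finite rank, and the analyst need not know $k$ or $L$. Part 2 includes randomized instruments, since $Z\perp U$ can be imposed through the integrals of $\alpha$ alone.

**Example 4.5.** Let $U$ have any finite number of states. Given $(Z,U)=(z,u)$, let $A$ be $N(m_{zu},1)$ truncated to $[0,1]$, with all $p(z\mid u)>0$. Let $\mu$ and $\phi_j$ be polynomials in the dose, of any degree. If the sums $m_{1i}+m_{0j}$, $i\ne j$, are distinct, then the mechanism is relevant, because the functions $a^ne^{ca}$ are linearly independent for distinct pairs $(n,c)$.

We next drop finite rank. Take $J=0$ and fix a law of $(U,W)$ on $[0,1]^q\times\mathbb R^p$ that satisfies Assump. 3.2. For an integer $\sigma\ge0$, let $\mathcal X$ be the set of mechanisms $(e,\mu)$ that are $C^\sigma$ in $(a,u)$ and have $e>0$, with the $C^\sigma$ topology. It is a Baire space.

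The *summary* of a model consists of $\beta$, the law of $(A,Z,W)$, and the signed measure $\mathbb E[Y;(A,Z,W)\in\cdot\,]$. We use the uniform topology for $\beta$ and the weak topology for the measures.

**Corollary 4.6.** The mechanisms with a pair bridge at every dose are dense in $\mathcal X$. Moreover, let $\mathcal C$ be any class of models satisfying Assump. 3.1–3.2 whose summaries form a $\sigma$-compact set. Then for all mechanisms outside a meagre subset of $\mathcal X$, every model in $\mathcal C$ with the same observed law has the same $\beta$.

For example, $\mathcal C$ may consist of all models with $U$ in a cube of any dimension, Lipschitz $(e,\mu)$, and $W=G(U)+\varepsilon$. Here $G$ is an unknown bi-Lipschitz map, and $\varepsilon$ is independent, integrable noise of unknown law.

## 5 Identification Threshold for Discrete Proxies

In this section, neither proxy is assumed complete. Let $U$ have a known number $k$ of states. Let $W,Z,Y$ have $r,s,t\ge2$ levels, where the levels of $Y$ are distinct real numbers. We assume $W\perp(A,Z,Y)\mid U$ and $Y\perp Z\mid A,U$, with a positive density that is continuous in $a$. Equivalently,
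$$p(u,w,a,z,y)\ \propto\ \omega_u(w)\,[x_u(a)]_{zy}.$$
Here $\omega_u$ lies in the open simplex $\Delta\subset\mathbb R^r$, and $a\mapsto x_u(a)$ is a continuous path in the manifold $\mathcal R$ of positive $s\times t$ matrices of rank one.

A prior on $(\omega,x)$ is *diffuse* if $(\omega,x(a_1),\dots,x(a_m))$ has a density on $\Delta^k\times\mathcal R^{km}$ for all $m$ and all distinct doses. We say that $\beta$ is *generically identified* if it is identified with probability one under every diffuse prior. Random series give diffuse priors on smooth paths, inside any set that is open in the uniform topology.

**Theorem 5.1.** Let $d=\min(s,t)$ and
$$k^*=\min\left\{(r-1)d,\ \left\lfloor\frac{rst-1}{s+t-1}\right\rfloor\right\}.$$

1. If $k>k^*$, then $\beta$ is not identified on a nonempty open set of parameters.
2. If $d=2$ or $\max(s,t)\ge rd-1$, then $\beta$ is generically identified **if and only if** $k\le k^*$.
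3. For all $r,s,t$, it is generically identified if $k\le k^*-d+1$.

In the positive cases, the full latent law is generically identified up to a relabeling of the states.

We leave the proof to Appx. B. The table compares $k^*$ with the rank condition of the usual bridge equations, which do allow an arbitrary direct effect of $W$.

| Levels of $Z$ | Levels of $Y$ | Usual bridges | Exact threshold $k^*$ |
|---|---|---|---|
| $2$ | $2$ | $2$ | $\lfloor(4r-1)/3\rfloor$ |
| $2$ | $\ge 2r-1$ | $2$ | $2(r-1)$ |
| $s$ | $2$ | $\min(r,s)$ | $\min\{2r-2,\lfloor(2rs-1)/(s+1)\rfloor\}$ |
| $s$ | $\ge rs-1$ | $\min(r,s)$ | $(r-1)s$ |

**Remark 5.2.** Part 1 does not follow from counting parameters, since a causal effect can be identified when the latent law is not. The proof shows that above $k^*$ the ambiguity reaches $\beta$ itself.

## 6 Estimation and Theoretical Results

We return to the setting of Sec. 4, with $n$ independent observations. Let $\psi$ be a bounded measurable feature map from the range of $W$ to a separable Hilbert space $\mathcal H$. We require that $\nu\mapsto\int\psi\,d\nu$ is injective on finite signed measures, and that $\langle\mathbf 1,\psi(w)\rangle\equiv1$ for some $\mathbf 1\in\mathcal H$. For Euclidean $W$, the kernel $1+\exp(-\|w-w'\|^2)$ qualifies. We identify measures with their embeddings.

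Fix $a$. For $\xi=(M,\rho)\in\mathcal H\oplus L^2[0,1]$, Eqs. (1)–(2) read $\mathcal T\xi=\gamma$, where
$$\mathcal T\xi=\Big(M\odot P_a-\!\int\! Q_b\rho(b)\,db,\ \Big(\!\int\!\phi_j(b)S_b\rho(b)\,db\Big)_j\Big),\qquad \gamma=\big(R_a\odot P_W,\ (\phi_j(a)P_W\wedge P_a)_j\big).$$
The target is $\langle c,\xi\rangle$ with $c=(\mathbf 1,0)$.

Let $K_h(b,\cdot)$ be supported within distance $h$ of $b$, with $|K_h|\le C/h$, $\int_0^1K_h(b,a')\,da'=1$ and $\int_0^1(a'-b)K_h(b,a')\,da'=0$. Set
$$\hat P_{bz}=\frac1n\sum_{i=1}^nK_h(b,a_i)\,\mathbb I(z_i=z)\,\psi(w_i),\qquad \hat P_W=\frac1n\sum_{i=1}^n\psi(w_i).$$
Define $\hat R_{bz}$ like $\hat P_{bz}$, with an extra factor $y_i$. Substitution gives $\hat{\mathcal T}$ and $\hat\gamma$. Our estimator is one ridge regression:
$$\hat\beta(a)=\langle c,\hat\xi\rangle,\qquad\hat\xi=(\hat{\mathcal T}^*\hat{\mathcal T}+\lambda^2I)^{-1}\hat{\mathcal T}^*\hat\gamma,\qquad h=n^{-1/5},\quad\lambda=n^{-2/5}.$$

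**Assumption 6.1 (Smoothness).** $Y$ is bounded, and $e,\mu,\phi_j$ have uniformly bounded first and second derivatives in $a$.

**Theorem 6.2.** Suppose the conditions of Thm. 4.4(1) hold, and let $\xi_0$ be the pair bridge given there.

1. There is a dual bridge $H_0$ with $\mathcal T^*H_0=c$. For all $\xi$ and $H$,
$$\langle c,\xi\rangle+\langle H,\gamma-\mathcal T\xi\rangle-\beta(a)=-\langle H-H_0,\mathcal T(\xi-\xi_0)\rangle.$$
2. Under Assump. 6.1,
$$\mathbb E\big[(\hat\beta(a)-\beta(a))^2\big]\le C\,\|H_0\|^2(1+\|\xi_0\|)^2\,n^{-4/5}.$$
The constant $C$ depends only on $J$, $\psi$, $K_h$ and the bounds in Assump. 3.1 and 6.1.

**Remark 6.3.** The formula in part 1 is exact if either bridge is correct. The rate in part 2 is the one Wu et al. (2024) obtain with two complete proxies. It is also the usual rate for twice differentiable regression without confounding. Weak proxies enter through the norms of the two bridges. Controlling a functional through a dual solution is an idea used by Bennett et al. (2023).

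## 7 Conclusion

A continuous treatment carries identifying information that dose-by-dose bridge equations discard. Pooling it lets a binary proxy or instrument replace a complete treatment proxy, at the same rate of convergence. For discrete proxies, Thm. 5.1 gives the limit of what pooling can achieve.

**Limitations and future work.** The direct effect of $W$ must be restricted, as Remark 3.3 shows. For confounding of infinite rank, we prove identification only when a pair bridge exists or in the topological sense of Cor. 4.6, which need not cover a given parametric family. When both $Z$ and $Y$ have an intermediate number of levels, Thm. 5.1 leaves at most $d-1$ values of $k$ undecided. The bridge norms may be large, and we have not studied finite-sample performance.

## Appendix A. Proofs for Section 4

For bounded $g$, define the measures
$$\mathcal Kg(B)=\mathbb E[g(U)\mathbb I(W\in B)],\qquad\Lambda_jg(B)=\mathbb E[g(U)\eta_j(W,U)\mathbb I(W\in B)].$$
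Assump. 3.2 says that $\mathcal K$ is injective. Assump. 3.1 gives
$$P_W=\mathcal K1,\qquad P_{az}=\mathcal Ke_{az},\qquad R_{az}=\mathcal K(\mu_ae_{az})+\sum_j\phi_j(a)\Lambda_je_{az}.\tag{4}$$
Inner products in this appendix are in $L^2(U)$.

### A.1 Proof of Theorem 4.2

**Lemma A.1.** Let $g_\theta,g'_\theta$ be uniformly bounded and jointly measurable in $(\theta,u)$. Let $\nu$ be a finite signed measure with $\int\mathcal Kg_\theta\otimes\mathcal Kg'_\theta\,\nu(d\theta)=0$. Then:

(a) $\int\langle g_\theta,\chi\rangle\langle g'_\theta,\chi'\rangle\,\nu(d\theta)=0$ for all $\chi,\chi'\in L^2(U)$;

(b) $\int g_\theta(U)g'_\theta(U)\,\nu(d\theta)=0$ almost surely.

*Proof.* For each set $B'$, the bounded function $\int g_\theta\,\mathcal Kg'_\theta(B')\,\nu(d\theta)$ is annihilated by $\mathcal K$, so it vanishes. Taking its inner product with $\chi$ and varying $B'$ shows that $\mathcal K$ annihilates the bounded function $\int\langle g_\theta,\chi\rangle g'_\theta\,\nu(d\theta)$. This function therefore vanishes, which gives (a).

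Let $(\chi_n)$ be an orthonormal basis of the separable space $L^2(U)$, and let $\tau$ be bounded. Apply (a) to $(\tau\chi_n,\chi_n)$ and sum over $n$. The partial sums of the integrand are bounded by $\|\tau g_\theta\|\|g'_\theta\|$. Parseval's identity and dominated convergence give $\int\mathbb E[\tau g_\theta g'_\theta]\,\nu(d\theta)=0$. Since $\tau$ is arbitrary, (b) follows. ∎

Finitely many extra product terms can be included in the lemma as atoms of $\nu$.

*Proof of Theorem 4.2.* Apply Lemma A.1(a) to Eq. (2), with $\chi=\mathbb E[\eta_j\mathbb I(W\in B)\mid U]$ and $\chi'=\mathbb P(W\in B'\mid U)$. This gives
$$\phi_j(a)\,(\Lambda_j1\otimes P_a-\Lambda_je_a\otimes P_W)=\int\phi_j(b)\,(\Lambda_je_{b1}\otimes P_{b0}-\Lambda_je_{b0}\otimes P_{b1})\,\rho(db).$$
Symmetrize, sum over $j$, and subtract from Eq. (1). With $M'=M-\sum_j\phi_j(a)\Lambda_j1$, Eq. (4) leaves
$$M'\odot\mathcal Ke_a-\mathcal K(\mu_ae_a)\odot\mathcal K1=\int\big\{\mathcal K(\mu_be_{b1})\odot\mathcal Ke_{b0}-\mathcal K(\mu_be_{b0})\odot\mathcal Ke_{b1}\big\}\rho(db).\tag{5}$$

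Integrate out the second coordinate. One term becomes $\mathbb E[e_a]M'$, and every other term is $\mathcal K$ applied to a bounded function. Since $\mathbb E[e_a]>0$, we have $M'=\mathcal Kg$ for some bounded $g$.

Now Lemma A.1(b) applies to Eq. (5) and gives
$$2(g-\mu_a)e_a=2\int(\mu_be_{b1}e_{b0}-\mu_be_{b0}e_{b1})\,\rho(db)=0 .$$
By positivity, $g=\mu_a$. So $M=\mathcal K\mu_a+\sum_j\phi_j(a)\Lambda_j1$, which has total mass $\beta(a)$. ∎

### A.2 Proof of Theorem 4.4

*Part 1.* We have $e_{b1}\wedge e_{b0}=\sum_{i<j}\Delta_{ij}(b)\,f_i\wedge f_j$. The function $1=\int e_b\,db$ lies in the span of the $f_i$, so $1\wedge e_a=\sum_{i<j}c_{ij}f_i\wedge f_j$ for some numbers $c_{ij}$.

By relevance, the functions $v_l\Delta_{ij}$ have an invertible Gram matrix. Hence some $\rho$ in their span satisfies $\int v_l\Delta_{ij}\rho\,db=v_l(a)c_{ij}$ for all $l$ and $i<j$. For every alternating bilinear map $D$, it follows that
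$$\int v_l(b)\,D(e_{b1},e_{b0})\,\rho(b)\,db=v_l(a)\,D(1,e_a),\qquad 1\le l\le L.\tag{6}$$
Taking $D(g,g')=\mathcal Kg\wedge\mathcal Kg'$ gives Eq. (2), since each $\phi_j$ lies in the span of the $v_l$.

By Eqs. (3)–(4), there are linear maps $\Gamma_l$ with $R_{bz}=v_0(b)P_{bz}+\sum_{l\ge1}v_l(b)\Gamma_le_{bz}$. Put
$$M=v_0(a)P_W+\sum_{l\ge1}v_l(a)\Gamma_l1,\qquad D_l(g,g')=\Gamma_lg\odot\mathcal Kg'-\Gamma_lg'\odot\mathcal Kg.$$
The $v_0$ terms cancel on both sides of Eq. (1), leaving
$$Q_b=\sum_{l\ge1}v_l(b)D_l(e_{b1},e_{b0}),\qquad M\odot P_a-R_a\odot P_W=\sum_{l\ge1}v_l(a)D_l(1,e_a).$$
So Eq. (6) gives Eq. (1).

*Part 2.* There are $L$ doses at which the evaluation matrix of $v_1,\dots,v_L$ is invertible. By continuity, we can find disjoint $L$-tuples with this property, one for each pair $i<j$. Evaluate all the functions $v_l\Delta_{ij}$ at all these doses. The determinant of the resulting square matrix is a polynomial in the values of $\alpha$ there.

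This polynomial is nonzero. Indeed, let $\alpha_1$ and $\alpha_0$ be the $i$th and $j$th coordinate vectors on tuple $(i,j)$. The matrix is then block diagonal with invertible blocks. A nonzero polynomial vanishes only on a null set, and a nonzero determinant implies relevance. ∎

### A.3 Proof of Corollary 4.6

Approximate $(e,\mu)$ in $C^\sigma$ by polynomials, and restore $\int e_a\,da=1$ by adding a small polynomial in $u$. The result has the form (3). Polynomials in $a$ with integral zero can interpolate any values at the finitely many doses used in Appx. A.2. So an arbitrarily small perturbation of $\alpha$ makes the determinant nonzero, while preserving normalization and positivity. Thm. 4.4(1) gives density.

Write the summaries of $\mathcal C$ as an increasing union of compact sets $\mathcal C_m$. Let $F_m\subset\mathcal X$ consist of the mechanisms for which some element of $\mathcal C_m$ has the same two observed measures and a curve $\beta'$ with $\|\beta'-\beta\|_\infty\ge1/m$. The summary is continuous on $\mathcal X$ and $\mathcal C_m$ is compact, so $F_m$ is closed. By Thm. 4.2, it misses the dense set just constructed. Hence $\bigcup_mF_m$ is meagre. ∎

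We also verify the example after the corollary. If $\mathcal Kg=0$, the Fourier transform of the compactly supported measure $\mathbb E[g(U);G(U)\in\cdot\,]$ vanishes near zero. It is entire, so the measure is zero. Since $G$ is injective, $g(U)=0$.

Next, fix the dimension and bound the Lipschitz and bi-Lipschitz constants, the sup norms, $1/e_a$ and $\mathbb E\|\varepsilon\|$ by $m$. The resulting set of summaries is compact, by the Arzelà–Ascoli and Prokhorov theorems. Countably many such sets cover the class.

## Appendix B. Proof of Theorem 5.1

Here $x=(x_1,\dots,x_k)\in\mathcal R^k$ denotes the parameter at one dose, with $x_u=z_uy_u^\top$, $z_u\in\mathbb R^s$ and $y_u\in\mathbb R^t$. The observed array at that dose is
$$\Phi(\omega,x)=\sum_u\omega_u\otimes z_u\otimes y_u .$$
Two parameters give the same observed law exactly when, after a constant rescaling, their arrays agree at every dose. The image of the derivative $d_x\Phi$ is
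$$T(\omega,x)=\sum_u\omega_u\otimes\big(z_u\otimes\mathbb R^t+\mathbb R^s\otimes y_u\big).$$
Its dimension is at most $n_0:=k(s+t-1)=\dim\mathcal R^k$.

We view an array $N$ as a linear map from $\mathbb R^r$ to $s\times t$ matrices. Then $N\perp T(\omega,x)$ if and only if $N(\omega_u)y_u=0$ and $z_u^\top N(\omega_u)=0$ for all $u$. In this appendix, *generic* means outside the zero set of a nonzero polynomial.

### B.1 Identification

Uniqueness of the latent law is symmetric in $Z$ and $Y$, so we may assume $t\le s$. Put $\ell=\lfloor(rt-k)/(t-1)\rfloor$. We prove identification under the condition
$$k\le(r-1)t\qquad\text{and}\qquad k+t-1\le s\ell.\tag{7}$$
The first inequality holds whenever $k\le k^*$, and it implies $\ell\ge1$. The second holds in each positive case of the theorem:

- If $t=2$, it reads $k(s+1)\le2rs-1$.
- If $s\ge rt-1$, then $k+t-1\le rt-1\le s\ell$.
- If $k+t-1\le k^*$, then $(k+t-1)(s+t-1)\le rst+s$. This rearranges to $k+t-1\le s(rt-k-t+2)/(t-1)$, and the right side is at most $s\ell$.

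Fix $\omega$ in general position, meaning that any $r$ or fewer of the $\omega_u$ are linearly independent.

**Lemma B.1.**

(a) If $|S|\le\ell$, then for generic $y$ the sum
$$T_S=\sum_{u\in S}\omega_u\otimes\mathbb R^t+\sum_{u\notin S}\mathbb R\,\omega_u\otimes y_u$$
is direct.

(b) If $\pi\in\Delta$ is not one of the $\omega_u$, then $(\pi\otimes\mathbb R^t)\cap T_\emptyset=0$ for generic $y$.

*Proof.* In each part it suffices to find one $y$ for which the spanning vectors are independent. We split the relevant indices into $t$ groups, and let $y_u$ be the $l$th coordinate vector on group $l$.

(a) The bound $|S|\le\ell$ gives $k-|S|\le(r-|S|)t$. Split the complement of $S$ into groups of size at most $r-|S|$. Each coordinate of $\mathbb R^t$ then involves at most $r$ of the $\omega_u$, and these are independent.

(b) We need groups that are independent in $\mathbb R^r/\mathbb R\pi$. A finite family of vectors splits into $t$ independent sets if every subfamily $S$ has $|S|\le t\operatorname{rank}(S)$ (Edmonds, 1965). In the quotient, singletons have rank one, and every $S$ has rank at least $\min(|S|,r)-1$. The criterion holds because $t\ge2$ and $k\le(r-1)t$. ∎

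**Lemma B.2.** Let $\Omega\subset\Delta$ be a finite set containing no $\omega_u$. For generic $(z,y)$, we have $\dim T(\omega,x)=n_0$, and some $N\perp T(\omega,x)$ satisfies
$$\ker N(\omega_u)=\mathbb Ry_u\ \text{ for all }u,\qquad\ker N(\pi)=0\ \text{ for all }\pi\in\Omega.$$

*Proof.* We allow $z,y$ to be arbitrary real vectors.

*Step 1: a special point.* Fix $u$, and take $y$ as in Lemma B.1(a) for all $S$ with $|S|\le\ell$. By Eq. (7), the states split into possibly empty sets $S_1,\dots,S_s$ of size at most $\ell$, with $u\in S_1$ and $|S_i|\le\ell-1$ for $2\le i\le t$.

Let $z_v$ be the $i$th coordinate vector for $v\in S_i$. Then $T$ is the direct sum of its $s$ rows, and row $i$ is $T_{S_i}$. Hence
$$\dim T=\sum_{i=1}^s\{k+|S_i|(t-1)\}=n_0.$$
For $2\le i\le t$, apply Lemma B.1(a) to $S_i\cup\{u\}$. It shows that row $i$ of $N$ can annihilate $T_{S_i}$ while row $i$ of $N(\omega_u)$ is any prescribed vector orthogonal to $y_u$. So some $N\perp T$ has $\operatorname{rank}N(\omega_u)=t-1$.

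*Step 2: all states at once.* On the nonempty Zariski-open set where $\dim T=n_0$, the orthogonal projector $\Pi(z,y)$ onto $T^\perp$ is rational in $(z,y)$. Write $N=\Pi(z,y)N_0$. For each $u$, the condition $\operatorname{rank}N(\omega_u)\ge t-1$ is Zariski open in $(z,y,N_0)$, and it is nonempty by Step 1. It therefore holds generically for all $u$ together. Since $N(\omega_u)y_u=0$, the rank is exactly $t-1$.

*Step 3: the other points.* Fix $\pi\in\Omega$, and take a point from Step 2 at which Lemma B.1(b) holds. Since $s\ge t$, there is $N_1$ with $N_1(\omega_u)y_u=0$ for all $u$ and $\operatorname{rank}N_1(\pi)=t$.

For small $\epsilon\ne0$, the array $N+\epsilon N_1$ has rank $t$ at $\pi$ and rank exactly $t-1$ at each $\omega_u$. Its left kernels at the $\omega_u$ therefore vary continuously with $\epsilon$. Project each $z_u$ onto the corresponding left kernel. This gives a nearby point $z^\epsilon$ at which $\dim T=n_0$ and $N+\epsilon N_1\perp T$.

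So the Zariski-open condition $\operatorname{rank}N(\pi)=t$ is also nonempty. Intersecting the finitely many conditions proves the lemma. ∎

We use three standard facts about semialgebraic sets (van den Dries, 1998):

- A semialgebraic relation has a semialgebraic selection, which is $C^1$ outside a set of lower dimension.
- A semialgebraic subset of $\mathcal R^k$ with empty interior has dimension below $n_0$.
- The dimension of a family is at most the dimension of its base plus the largest dimension of a fiber.

**Lemma B.3.** For any $\omega'\in\Delta^k$, let $E(\omega')$ be the set of $x\in\mathcal R^k$ such that $\Phi(\omega,x)=\Phi(\omega',x')$ for some $x'\in\mathcal R^k$, where $(\omega',x')$ is not a relabeling of $(\omega,x)$. Then $\dim E(\omega')<n_0$.

*Proof.* Suppose not. Then $x'$ can be chosen as a $C^1$ function of $x$ on an open subset of $E(\omega')$. Differentiating gives $T(\omega,x)\subset T(\omega',x')$.

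Take a generic $x$ in this open set, and let $\Omega$ consist of those $\omega'_v$ that are not among the $\omega_u$. By Lemma B.2, $\dim T(\omega,x)=n_0$, so the two spaces are equal. The array $N$ of that lemma thus satisfies $N(\omega'_v)y'_v=0$ for every $v$. It follows that each $v$ has a state $u(v)$ with $\omega'_v=\omega_{u(v)}$ and, after rescaling, $y'_v=y_{u(v)}$.

The vectors $\omega_u\otimes y_u$ are independent by Lemma B.1(a). Therefore $z_u=\sum_{v:\,u(v)=u}z'_v$ for every $u$. Since $z_u\ne0$, the map $v\mapsto u(v)$ is onto, and hence a bijection. So $(\omega',x')$ is a relabeling of $(\omega,x)$, a contradiction. ∎

*Proof of identification.* Let $m=k(r-1)+1$. The semialgebraic set
$$\{(\omega',x^1,\dots,x^m):\ x^i\in E(\omega')\text{ for all }i\}$$
has dimension at most $k(r-1)+m(n_0-1)<mn_0$. Its projection to $(\mathcal R^k)^m$ is therefore null.

Fix distinct doses $a_1,\dots,a_m$. By Fubini's theorem, the following hold almost surely under a diffuse prior:

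- $\omega$ is in general position;
- no $\omega'$ has $x(a_i)\in E(\omega')$ for all $i$;
- $x(a)\notin E(\omega)$ for every rational $a$.

Consider any parameter $(\omega',x')$ with the same arrays. The second property forces $\omega'=\omega$ after relabeling. The $\omega_u$ are distinct, so the third forces $x'(a)=x(a)$ at every rational dose. By continuity, $x'=x$. ∎

### B.2 Non-identification above the threshold

Let $k>k^*$. We no longer assume $t\le s$. Let $p_u(x)$ be the sum of the entries of $x_u$, and let $\mu_u(x)$ be the mean of $Y$ under $x_u/p_u(x)$. The map $x\mapsto(p(x),\mu(x))\in\mathbb R^{2k}$ is open, and
$$\beta(a)=\frac{\int\langle\mu(x(a)),p(x(b))\rangle\,db}{\int\sum_up_u(x(b))\,db}.\tag{8}$$

*Step 1: a direction that the data cannot see.* Work near a generic point $(\omega^0,x^0)$, where the $\omega_u$ are distinct and $d_x\Phi$ has constant rank. We claim that one of two cases holds near that point:

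- **(I)** $\mathbb R^r\otimes x_1\subset T(\omega,x)$;
- **(II)** $d_x\Phi$ has a nonzero kernel.

Suppose $k>(r-1)t$. The $k-1$ generic product vectors $\omega_u\otimes y_u$, $u\ne1$, then span $(\mathbb R^r/\mathbb R\omega_1)\otimes\mathbb R^t$. Hence
$$\mathbb R^r\otimes y_1\subset\omega_1\otimes\mathbb R^t+\sum_{u\ne1}\mathbb R\,\omega_u\otimes y_u.$$
Tensoring with $z_1$ gives (I). The case $k>(r-1)s$ is symmetric.

Otherwise $k>k^*$ gives $n_0\ge rst$. Then $d_x\Phi$ is either onto, which gives (I), or has a kernel, which gives (II).

*Step 2: a flow that preserves $\Phi$.* In case (I), let $\delta\omega$ move $\omega_1$ in a fixed nonzero direction within the simplex. By constant rank, there is a smooth field $\delta x$ with $d\Phi(\delta\omega,\delta x)=0$.

In case (II), let $\delta\omega=0$, and let $\delta x$ be a smooth section of $\ker d_x\Phi$. We can arrange that $dp(\delta x)\ne0$ at the base point. To see this, act on $x^0$ and on a nonzero kernel vector by $x_u\mapsto Gx_uG'^\top$, with $G,G'$ near the identity. This maps kernels to kernels. Some $\delta x_u$ is nonzero, so $G,G'$ can be chosen to make the entries of $G\,\delta x_u\,G'^\top$ have a nonzero sum.

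Follow the field for a small time $\epsilon>0$. Near the base point, this gives a smooth map
$$(\omega,x)\mapsto(\omega+\epsilon\,\delta\omega,\ \Psi(\omega,x))$$
that preserves $\Phi$. Its first component does not depend on $x$. Applied dose by dose to a path, it therefore gives a valid parameter with the same observed law.

Write $\omega'=\omega^0+\epsilon\,\delta\omega$ and $\Psi x=\Psi(\omega^0,x)$. In case (I), $\omega'$ is not a permutation of $\omega^0$. In case (II), $\omega'=\omega^0$ and $p(\Psi x^0)\ne p(x^0)$.

*Step 3: the flow changes the numerator of Eq. (8).* Let $\mathcal B$ be a small connected open neighborhood of $x^0$. Suppose, for a contradiction, that
$$\langle\mu(\Psi x),p(\Psi x')\rangle=\langle\mu(x),p(x')\rangle\qquad\text{for all }x,x'\in\mathcal B.\tag{9}$$
Choose $k$ points at which $\mu$ forms a basis, and $k$ points at which $p$ forms a basis. The matrix of pairings is invertible. By Eq. (9), the corresponding values of $\mu\circ\Psi$ and $p\circ\Psi$ are also bases. Eq. (9) then gives constant matrices $C,D$ with $p\circ\Psi=Cp$ and $\mu\circ\Psi=D\mu$ on $\mathcal B$.

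Sum the identity $\Phi(\omega',\Psi x)=\Phi(\omega^0,x)$ over the levels of $Z$ and $Y$, first without weights and then weighted by $Y$:
$$\sum_u\omega'_u(Cp)_u=\sum_u\omega^0_up_u,\qquad\sum_u\omega'_u(Cp)_u(D\mu)_u=\sum_u\omega^0_up_u\mu_u.\tag{10}$$
Both identities hold on an open set of $(p,\mu)$, and hence for all $(p,\mu)$. The second says that, for every level $w$,
$$C^\top\operatorname{diag}(\omega'_u(w))_u\,D=\operatorname{diag}(\omega^0_u(w))_u.$$
Summing over $w$ gives $C^\top D=I$. Consequently $D_{vu}\ne0$ implies $\omega'_v=\omega^0_u$.

Since $D$ is invertible, $\omega'$ is a permutation of $\omega^0$, which rules out case (I). In case (II), $D$ and $C$ must be diagonal. The first identity in Eq. (10) then gives $C=I$, contradicting $p(\Psi x^0)\ne p(x^0)$. Thus Eq. (9) fails at some pair $x,x'\in\mathcal B$.

*Step 4: an open set of paths.* Take a smooth path in $\mathcal B$ that equals $x$ at $a=1/2$ and equals $x'$ outside a short interval. The flow preserves the denominator of Eq. (8), which is the total mass of the arrays. If the interval is short enough, it changes the numerator at $a=1/2$. So the path and its image have the same observed law and different values of $\beta(1/2)$.

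By continuity of $\Psi$, the same holds on a uniform neighborhood of this parameter. This proves part 1, and with Appx. B.1 it proves parts 2 and 3. ∎

## Appendix C. Proof of Theorem 6.2

*Part 1.* By Eqs. (3)–(4), the measures $P_W,P_{bz},R_{bz}$ all lie in one finite-dimensional space $V$. The map $M\mapsto M\odot P_a$ has closed range, because $\|M\odot P_a\|^2\ge2\|M\|^2\|P_a\|^2$ and $P_a\neq0$. The part of $\mathcal T$ acting on $\rho$ has finite rank. So $\mathcal T$ has closed range, and $\operatorname{ran}\mathcal T^*=(\ker\mathcal T)^\perp$.

Let $\mathcal T(M,\rho)=0$. Then $M\odot P_a\in V\otimes V$, and projecting the first factor onto $V^\perp$ shows that $M\in V$. The embedding is injective on $V$, and hence on $V\otimes V$. So $\xi_0+(M,\rho)$ solves Eqs. (1)–(2) as identities between measures. Thm. 4.2, applied to both solutions, gives $\langle\mathbf 1,M\rangle=0$.

Thus $c\perp\ker\mathcal T$, and $H_0$ exists. The stated identity follows by substituting $c=\mathcal T^*H_0$, $\gamma=\mathcal T\xi_0$ and $\beta(a)=\langle c,\xi_0\rangle$.

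*Part 2.* Let
$$\varepsilon_b=\|\hat P_W-P_W\|+\sum_z\big(\|\hat P_{bz}-P_{bz}\|+\|\hat R_{bz}-R_{bz}\|\big).$$
By Assump. 6.1 and Taylor's theorem, each kernel estimate has bias at most $Ch^2$ in $\mathcal H$. Its centered summands $X_i$ satisfy $\|X_i\|\le C/(nh)$ and $\sum_i\mathbb E\|X_i\|^2\le C/(nh)$. The same bounds hold for $\hat P_W$.

For independent centered vectors in a Hilbert space, Rosenthal's inequality (Pinelis, 1994) gives
$$\mathbb E\Big\|\sum_iX_i\Big\|^8\le C\Big\{\Big(\sum_i\mathbb E\|X_i\|^2\Big)^4+\sum_i\mathbb E\|X_i\|^8\Big\}.$$
Since $h^2=(nh)^{-1/2}=\lambda$, we obtain $\sup_b\mathbb E\varepsilon_b^8\le C\lambda^8$.

Put $\delta=\|\hat{\mathcal T}-\mathcal T\|+\|\hat\gamma-\gamma\|$. The coefficients of $\mathcal T$ and $\gamma$ are at most quadratic in the estimated quantities, so
$$\delta\le C\Big\{\varepsilon_a+\varepsilon_a^2+\Big(\int(\varepsilon_b+\varepsilon_b^2)^2db\Big)^{1/2}\Big\}.$$
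Jensen's inequality gives $\mathbb E\delta^4\le C\lambda^4$.

Let $B=1+\|\xi_0\|$. The estimate $\hat\xi$ minimizes $\|\hat{\mathcal T}\xi-\hat\gamma\|^2+\lambda^2\|\xi\|^2$. At $\xi_0$ this objective is at most $B^2(\delta+\lambda)^2$. Hence
$$\|\hat{\mathcal T}\hat\xi-\hat\gamma\|\le B(\delta+\lambda),\qquad\|\hat\xi\|\le B(1+\delta/\lambda).$$
Finally, $\hat\beta(a)-\beta(a)=\langle H_0,\mathcal T\hat\xi-\gamma\rangle$, so
$$|\hat\beta(a)-\beta(a)|\le\|H_0\|\big(\delta\|\hat\xi\|+\|\hat{\mathcal T}\hat\xi-\hat\gamma\|+\delta\big)\le\|H_0\|\,B\,\big(\lambda+3\delta+\delta^2/\lambda\big).$$
Squaring and taking expectations gives the bound $C\|H_0\|^2B^2\lambda^2$, with $\lambda^2=n^{-4/5}$. ∎
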